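# Quickest detection for diffusions: the Gapeev–Shiryaev conjecture for measurable coefficients, and the optimal boundary without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian detection of a change in the drift of a one-dimensional diffusion. We prove the Gapeev–Shiryaev monotonicity conjecture for measurable coefficients, in a form valid for every prior and every loss. It was known for analytic coefficients and linear delay. For linear and exponential delay, with no monotonicity assumption, we prove that the optimal boundary is continuous and characterise it by an integral equation with a sign condition. The boundary is locally Lipschitz when the coefficients are. Examples show that smooth fit can fail and that the sign condition cannot be dropped.

## 1. Setting and results

We observe a process on an open interval $I$,
$$dX_t=\big(\mu_0(X_t)+1_{\{t\ge\theta\}}(\mu_1-\mu_0)(X_t)\big)dt+\sigma(X_t)\,dw_t,\qquad X_0=x,$$
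where the unobserved time $\theta\in[0,\infty]$ is independent of the Brownian motion $w$. Put $\rho=(\mu_1-\mu_0)/\sigma$, and let $\Psi$ be a primitive of $\rho/\sigma$. We always assume:

**(H1)** The coefficients are Borel, $\sigma>0$, and $\mu_0,\sigma,1/\sigma,\rho$ are locally bounded. The diffusions with drifts $\mu_0$ and $\mu_1$ do not leave $I$ in finite time.

Thus $\rho$ may be unbounded, vanish or change sign. Some statements also use:

**(H2)** $\sigma$ and $\rho$ are locally Lipschitz.

Let $P_x^s$ be the law of $X$ given $\theta=s$, on $\Omega=C([0,\infty),I)$ with the right-continuous canonical filtration $(\mathcal F_t)$. It exists and is unique [11, §5.5]. Write $P_x=P_x^\infty$. Under $P_x$, the process $B=\int\sigma(X)^{-1}(dX-\mu_0(X)dt)$ is a Brownian motion. By Girsanov's theorem and non-explosion,
$$\frac{dP_x^s}{dP_x}\Big|_{\mathcal F_t}=L_t^s:=\frac{L_t}{L_{s\wedge t}},\qquad L_t=\exp\Big(\int_0^t\rho(X)\,dB-\frac12\int_0^t\rho^2(X)\,dv\Big).$$

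In the *detection problem* of Gapeev and Shiryaev [7], $P(\theta=0)=\pi<1$ and $P(\theta>t)=(1-\pi)e^{-\lambda t}$. The Bayes risk is
$$V(\pi,x)=\inf_\tau\big\{P(\tau<\theta)+E\,F((\tau-\theta)^+)\big\},\qquad F(t)=k\int_0^te^{\alpha v}dv,$$
with $\lambda,k>0$ and $\alpha\ge0$. This covers the linear penalty ($\alpha=0$) and the exponential penalty ($\alpha>0$). Put $\kappa=\lambda/k$, $\beta=\lambda+\alpha$, and for $\varphi\ge0$
$$Z_t=e^{\beta t}L_t,\qquad \Phi_t^\varphi=Z_t\Big(\varphi+\lambda\int_0^t\frac{dv}{Z_v}\Big),\qquad f_t^\varphi=e^{-\lambda t}(\kappa-\Phi_t^\varphi).$$
We often omit the superscript $\varphi$.

### Previous results

Gapeev and Shiryaev [7, Theorems 3.4 and 4.2] treat $C^1$ coefficients with $\rho$ bounded and nonzero. Their theorems are conditional. They require a free-boundary problem to have a unique solution with a continuous boundary of bounded variation $\varphi=h(y)$, where $y=\log\varphi-\Psi(x)$. They also assert that the optimal boundary is monotone in $x$ when $\rho^2$ is. A parallel assertion for sequential testing appears in [6].

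Ernst and Peskir [5] observed that the arguments for monotonicity are inconclusive, and named the assertion the *Gapeev–Shiryaev conjecture*. For detection with linear delay they proved it for analytic coefficients, and for $C^\infty$ coefficients in the absence of trap curves. For sequential testing they proved it for continuous coefficients with $\rho\ne0$, assuming pathwise uniqueness for a time-changed equation. To my knowledge these are the best results on the conjecture; see also the recent account in [13].

Integral equations for the boundary were established for Bessel processes by Johnson and Peskir [10], and for Ornstein–Uhlenbeck processes by Glover and Peskir [8]. For general two-dimensional stopping problems with Hölder coefficients, Peskir [15] excludes jumps of the boundary, but not discontinuities of the second kind. De Angelis and Stabile [4] obtain Lipschitz boundaries under structural conditions on the data.

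### New results

Fix any prior $\nu$ on $[0,\infty]$, a finite set of decisions, and Borel losses $\ell,\ell_\infty$ with values in $[0,\infty]$. A *rule* is a stopping time $\tau$ together with an $\mathcal F_\tau$-measurable decision $d$. Set
$$\mathcal R(x)=\inf_{(\tau,d)}\int E_x^s\big[\ell(s,\tau,d)1_{\{\tau<\infty\}}+\ell_\infty(s)1_{\{\tau=\infty\}}\big]\,\nu(ds).$$

**Theorem 1.** *Assume (H1). If $\rho^2$ is nondecreasing, then $\mathcal R$ is nonincreasing, for every prior and every loss. Conversely, if $\rho$ is continuous and every such $\mathcal R$ is nonincreasing, then $\rho^2$ is nondecreasing.*

The reflection $x\mapsto-x$ gives the statement for nonincreasing $\rho^2$. The risk of stopping at once does not depend on $x$. So the set of priors at which one must continue grows in the direction in which $\rho^2$ grows. This proves the conjecture for detection and for testing (take $\nu$ on $\{0,\infty\}$) with no smoothness. It also covers arbitrary delay penalties and finite horizons.

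For continuous $b:I\to[\kappa,\infty)$ define
$$W_b(\varphi,x)=E_x\int_0^\infty f_t^\varphi\,1_{\{\Phi_t^\varphi<b(X_t)\}}\,dt\in[-\infty,1/k].$$

**Theorem 2.** *Assume (H1). There is a continuous function $g:I\to[\kappa,\infty)$ with the following properties.*

*(a) Let $\varphi=\pi/(1-\pi)$. The time $\tau^\varphi=\inf\{t\ge0:\Phi_t^\varphi\ge g(X_t)\}$ is optimal in the detection problem, and*
$$V(\pi,x)=(1-\pi)\big(1-kW_g(\varphi,x)\big).$$
*Moreover, $V(\pi,x)=1-\pi$ exactly when $\varphi\ge g(x)$.*

*(b) $g$ is the only continuous $b:I\to[\kappa,\infty)$ such that, for all $x\in I$,*
$$W_b(b(x),x)=0,\tag{E}$$
$$W_b(\varphi,x)\ge0\quad\text{for }\varphi<b(x).\tag{S}$$

*(c) If $\rho^2$ is nondecreasing (nonincreasing), so is $g$.*

*(d) Under (H2), $g$ is locally Lipschitz.*

*(e) Under (H2), suppose a continuous $b\ge\kappa$ other than $g$ solves (E). Then $\{b>g\}$ is nonempty, and $be^{-\Psi}$ is constant on each of its components.*

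The standing assumptions of [7] imply (H1) and (H2). Theorem 2 therefore replaces the conditional theorems of [7] by an unconditional one. The next result shows why it must take a different form.

**Theorem 3.** *Let $I=\mathbb R$, $\sigma=1$, $\mu_0=0$, and let $\lambda,k,\alpha$ be arbitrary.*

*(a) There is a bounded, positive, increasing, real-analytic $\rho$ for which both of the following hold.*

- *For some $x_*$, the function $V(\cdot,x_*)$ is not differentiable at the stopping boundary.*
- *The stopping set is not of the form $\{\varphi\ge h(\log\varphi-\Psi(x))\}$ for any function $h$.*

*(b) If $\rho$ is a constant with $0<\rho\le\sqrt{2\beta}$, then (E) has a continuous nondecreasing solution $b\ge\kappa$ different from $g$.*

In (a), the process $e^X$ satisfies the standing assumptions of [7]. So the free-boundary problem of [7] does not always describe the Bayes risk, even for monotone analytic $\rho$.

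**Natural scale.** The scale function of the $\mu_0$-diffusion has a positive, locally Lipschitz derivative. Applying it to $X$ preserves (H1), (H2), the order on $I$, and the processes $B$, $L$, $\Psi(X)$. We therefore assume from now on that $\mu_0=0$, so that $dX=\sigma(X)\,dB$ under $P_x$.

## 2. Proof of Theorem 1

We use a sequential form of Blackwell's garbling [2]. Suppose $X$ is above a second process $X'$, so that $r=\rho(X')/\rho(X)\in[-1,1]$. Drive $X'$ by $r\,dB$ plus independent noise of variance $(1-r^2)dt$. When $B$ acquires the drift $\rho(X)$, the driver of $X'$ acquires exactly the drift $\rho(X')$. Once the two processes meet, let them coincide. In this way an observer of $X$ can simulate the experiment started from a lower point. The following lemma makes this rigorous for measurable coefficients.

**Lemma 4.** *Let $\rho^2$ be nondecreasing and $x<y$. There is a law $Q$ of a pair $(X,X')$, with marginals $P_y$ and $P_x$, such that for all $t$ and all bounded $\mathcal F_t$-measurable $\xi$,*
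$$E_Q[H(X)\xi(X')]=E_Q\big[E_y[H\mid\mathcal F_t](X)\,\xi(X')\big]\quad\text{for bounded Borel }H,\tag{1}$$
$$E_Q[L_t^s(X)\xi(X')]=E_x^s[\xi]\quad\text{for all }s\in[0,\infty].\tag{2}$$

*Proof.* Put $r(z,z')=\rho(z')/\rho(z)$ if $z'<z$ and $\rho(z)\neq0$, and $r(z,z')=0$ otherwise. Then $|r|\le1$, and $r(z,z')\rho(z)=\rho(z')$ whenever $z'<z$.

*Approximate couplings.* Take open intervals $J_n\uparrow I$ that contain $x,y$ and have compact closure in $I$. Choose $\varepsilon_n\in(0,1)$ with $\varepsilon_n\sup_{J_n}|\rho|\le1/n$. Consider
$$dX=\sigma(X)\,dB,\qquad dX'=\sigma(X')\,dB',\qquad d\langle B,B'\rangle=(1-\varepsilon_n)\,r(X,X')\,dt,$$
started at $(y,x)$. On $J_n^2$ the diffusion matrix is Borel, bounded and uniformly elliptic. By Krylov's existence theorem for such matrices [12, §2.6, Theorem 1], there is a weak solution up to the first time $\zeta$ at which the components meet or one of them leaves $J_n$.

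If they meet at $\zeta$, continue them as a single diffusion and put $\zeta'=\infty$. Otherwise continue them independently and put $\zeta'=\zeta$. Call the resulting law $Q_n$.

In the joint filtration, each component solves the equation $dX=\sigma(X)dB$, for which uniqueness in law holds. Hence $Q_n$ has the required marginals and $X$ is Markov in the joint filtration [17, §6.2]. So $Q_n$ satisfies (1). Writing $d\langle B,B'\rangle_v=c_v\,dv$, we also have
$$\rho(X'_v)-c_v\rho(X_v)=\varepsilon_n\rho(X'_v)1_{\{v<\zeta\}}\qquad\text{for }v<\zeta'.\tag{3}$$

*Change of measure.* Fix $s,t$ and let $\tilde Q_n=L_t^s(X)\,Q_n$. Under $\tilde Q_n$, on $[0,t]$, the process $X$ has law $P_y^s$, and
$$\tilde B'=B'-\int1_{\{v\ge s\}}c_v\rho(X_v)\,dv$$
is a Brownian motion. Put $e_v=\varepsilon_n\rho(X'_v)1_{\{s\le v<\zeta\}}$, so that $|e_v|\le1/n$. Let $\hat Q_n$ have density $\exp(\int_0^te\,d\tilde B'-\frac12\int_0^te^2dv)$ with respect to $\tilde Q_n$. The total variation distance between these two measures is at most $(e^{t/n^2}-1)^{1/2}$.

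By (3), under $\hat Q_n$ the process $X'$ solves the equation defining $P_x^s$ up to time $\zeta'\wedge t$. So, on an extension of the space, it agrees up to that time with a process $X''$ of law $P_x^s$. On $\{\zeta'\le t\}$, either $X$ or $X''$ leaves $J_n$ by time $t$. By non-explosion, this has $\hat Q_n$-probability tending to $0$. Therefore
$$E_{Q_n}[L_t^s(X)\xi(X')]\to E_x^s[\xi].$$

*The limit.* The $Q_n$ have fixed marginals, so a subsequence converges weakly to some $Q$. Along it, $E_{Q_n}[H(X)\xi(X')]\to E_Q[H(X)\xi(X')]$ for every $H\in L^1(P_y)$ and every bounded Borel $\xi$. To see this, approximate $H$ and then $\xi$ in $L^1$ of the marginals by bounded continuous functions; the errors are uniform in $n$. This gives (1) and (2). ∎

**The direct statement.** Fix $x<y$ and a rule $(\tau,d)$. Put
$$A_t^j=Q\big(\tau(X')\le t,\ d(X')=j\mid X\big),\qquad A=\sum_jA^j.$$
By (1), we may choose the $A^j$ adapted, nondecreasing and right-continuous, by defining them first at rational times. Set $A^j_{0-}=0$. By (2) and the martingale property of $L^s$,
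$$P_x^s(\tau\le t,\ d=j)=E_y[L_t^sA_t^j]=E_y\int_{[0,t]}L_v^s\,dA_v^j.\tag{4}$$

Let $G_t^j=\int\ell(s,t,j)L_t^s\,\nu(ds)$ and $G=\min_jG^j$. For $a\in(0,1)$, let $\tau_a=\inf\{t:A_t\ge a\}$, and let $d_a$ be the first $j$ minimising $G^j_{\tau_a}$. Then $(\tau_a,d_a)$ is a rule. From the starting point $y$, the $\ell$-part of its risk is $E_y[G_{\tau_a};\tau_a<\infty]$. By (4),
$$\int_0^1E_y[G_{\tau_a};\tau_a<\infty]\,da=E_y\!\int G\,dA\le\sum_jE_y\!\int G^jdA^j=\int E_x^s[\ell(s,\tau,d);\tau<\infty]\,\nu(ds),$$
$$\int_0^1P_y^s(\tau_a<\infty)\,da=E_y\!\int L^s\,dA=P_x^s(\tau<\infty).$$
So the average over $a$ of the risks of $(\tau_a,d_a)$ from $y$ is at most the risk of $(\tau,d)$ from $x$. Hence $\mathcal R(y)\le\mathcal R(x)$.

**The converse.** Take $\nu$ uniform on $\{0,\infty\}$, and force $\tau=t$ by infinite losses. Give the two testing errors the costs $2a$ and $2$, so that $\mathcal R(x)=E_x\min(a,L_t)$. Since $\int_0^\infty\min(a,l)\,a^{-3/2}da=4\sqrt l$, the function $x\mapsto E_x\sqrt{L_t}$ is nonincreasing.

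Let $T$ be the exit time from a compact neighbourhood of $x$. The Burkholder–Davis–Gundy inequality gives $P_x(T<t)=O(t^3)$. By Cauchy–Schwarz and Itô's formula,
$$1-E_x\sqrt{L_t}=\frac18E_x\int_0^{t\wedge T}\rho^2(X_v)\sqrt{L_v}\,dv+O(t^{3/2})=\frac{\rho^2(x)}8\,t+o(t).$$
Hence $\rho^2$ is nondecreasing. ∎

## 3. The stopping problem

### Reduction

We change measure to $P_x$, as in [1, 10]. With $\varphi=\pi/(1-\pi)$, Fubini's theorem and the formula for $L^s$ give
$$P(\tau<\theta)=(1-\pi)E_xe^{-\lambda\tau},\qquad E\,F((\tau-\theta)^+)=(1-\pi)\,k\,E_x\int_0^\tau e^{-\lambda t}\Phi_t^\varphi\,dt.$$
Hence
$$V(\pi,x)=(1-\pi)\big(1-k\,u(\varphi,x)\big),\qquad u(\varphi,x)=\sup_\tau E_x\int_0^\tau f_t^\varphi\,dt,\tag{5}$$
and the two problems have the same optimal times. The pair $(\Phi,X)$ is strong Markov, with
$$d\Phi_t=(\lambda+\beta\Phi_t)\,dt+\rho(X_t)\Phi_t\,dB_t,\qquad E_x\Phi_t^\varphi=\varphi e^{\beta t}+\frac\lambda\beta(e^{\beta t}-1).\tag{6}$$

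Since $\int_0^\infty f_t^+dt\le1/k$, we have $0\le u\le1/k$, and bounded $\tau$ suffice in (5). Thus $u(\cdot,x)$ is a supremum of nonincreasing affine functions. It is therefore convex, nonincreasing and continuous on $[0,\infty)$. Convexity bounds its slope at $\varphi$ by $1/(k\varphi)$ in absolute value, so
$$|u(\varphi,x)-u(\varphi',x)|\le k^{-1}|\log\varphi-\log\varphi'|.\tag{7}$$
By (6), $u>0$ when $\varphi<\kappa$. Define
$$g(x)=\inf\{\varphi:u(\varphi,x)=0\}\in[\kappa,\infty].$$
Then $u(\varphi,x)=0$ exactly when $\varphi\ge g(x)$. Theorem 1 and (5) now give **Theorem 2(c)**.

### A local estimate

The next lemma is a probabilistic form of the quadratic barrier used in obstacle problems [3].

**Lemma 5.** *Let $\xi$ be an $\mathbb R^m$-valued Itô process with $\xi_0=0$, and let $\eta=\delta\wedge\inf\{t:\max_i|\xi_t^i|\ge\delta\}$. Suppose the drift and diffusion coefficients of $\xi$ are bounded by $N$ before $\eta$. Then every stopping time $\tau$ satisfies*
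$$P(\eta\le\tau)\le C(m,N,\delta)\,E[\tau\wedge\eta].$$

*Proof.* We have $\delta^21_{\{\eta\le\tau\}}\le|\xi_{\tau\wedge\eta}|^2+\delta(\tau\wedge\eta)$. Take expectations and apply Itô's formula to $|\xi|^2$. ∎

Starting points will lie in a compact interval $K\subset I$, and $\delta\in(0,1]$ will be smaller than the distance from $K$ to $\partial I$. Constants $c,C>0$ may depend on $K$ and $\delta$. From now on, $\eta$ denotes the time in Lemma 5 for $\xi=(X-X_0,\log Z)$. Then $\eta>0$, and
$$e^{-\delta}\varphi\le\Phi_t^\varphi\le e^\delta\varphi+\lambda\delta e^{2\delta}\qquad(t\le\eta).\tag{8}$$

For $h<\delta$, let $T_h$ be the first time at which $|X-X_0|=h$. Since $X$ is a local martingale and $\sigma$ is locally bounded below, Lemma 5 gives
$$P_x(X_{T_h}=x\pm h)=\tfrac12,\qquad E_xT_h\le Ch^2,\qquad P_x(\eta\le T_h)\le Ch^2.\tag{9}$$

**Lemma 6.** *$u$ is continuous on $(0,\infty)\times I$.*

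*Proof.* Fix $\varphi,\varepsilon>0$. Take $\delta$ so small that the upper bound in (8) is at most $\varphi+\varepsilon$. Let $x,x'\in K$ with $h=|x-x'|^{1/2}<\delta$, and let $T$ be the hitting time of $x$. Then $P_{x'}(T<T_h)=1/(1+h)$, so $P_{x'}(T<\eta)\ge1-h-Ch^2$.

Starting from $(\varphi,x')$, stop at $\eta$ if $\eta\le T$. Otherwise follow, after $T$, a nearly optimal bounded rule for $(\varphi+\varepsilon,x)$. This gives
$$u(\varphi,x')\ge-(\varphi+\varepsilon)\delta+e^{-\lambda\delta}(1-h-Ch^2)\,u(\varphi+\varepsilon,x).$$
The same inequality holds with $x$ and $x'$ exchanged. Let $h\to0$, then $\delta\to0$, then $\varepsilon\to0$, and use (7). ∎

### Dynamic programming

Let $\varphi>0$, and put
$$U_t=e^{-\lambda t}u(\Phi_t,X_t),\qquad U_\infty=0,\qquad S_t=U_t+\int_0^tf_v\,dv.$$
On finite horizons the gain $\int_0^t f_v\,dv$ has an integrable supremum, so the general theory of optimal stopping [16, §2] applies. The Snell envelope is a supermartingale, and the first time it equals the gain is optimal.

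Let the horizon increase. The envelopes increase to $S$, which is therefore a supermartingale; it is continuous by Lemma 6. The optimal times increase to some $\tau\le\tau^\varphi$. This $\tau$ is optimal by Fatou's lemma, because the gain is bounded above. Then $u\ge E_xS_\tau=u+E_xU_\tau$ forces $\tau=\tau^\varphi$.

Thus $\tau^\varphi$ is optimal, and for bounded stopping times $\zeta$,
$$u(\varphi,x)\ge E_x\Big[\int_0^\zeta f_t\,dt+e^{-\lambda\zeta}u(\Phi_\zeta,X_\zeta)\Big],\quad\text{with equality if }\zeta\le\tau^\varphi.\tag{10}$$
Using $\tau^{\varphi'}$ at a starting value $\varphi<\varphi'$ gives
$$u(\varphi,x)-u(\varphi',x)\ge(\varphi'-\varphi)\,E_x\int_0^{\tau^{\varphi'}}e^{-\lambda t}Z_t\,dt.\tag{11}$$

## 4. The boundary is finite and continuous

**Lemma 7.** *There is $c>0$, depending only on $\lambda,\beta,\delta$ and bounds for $\sigma,|\rho|$ on the $\delta$-neighbourhood of $K$, with the following property. Let $x\in K$ and $0\le m<c(e^{-\delta}\varphi-\kappa)$. If $u(\Phi_\eta^\varphi,X_\eta)\le m$ holds $P_x$-a.s. on $\{\eta<\tau^\varphi\}$, then $g(x)\le\varphi$.*

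*Proof.* By (10), (8) and Lemma 5,
$$0\le u(\varphi,x)\le\big(-e^{-\lambda}(e^{-\delta}\varphi-\kappa)+Cm\big)\,E_x[\tau^\varphi\wedge\eta].$$
For $c=e^{-\lambda}/C$ the bracket is negative. So $\tau^\varphi=0$ and $u(\varphi,x)=0$. ∎

Taking $m=1/k$ shows that $g$ is locally bounded:
$$\sup_Kg\le e^\delta\big(\kappa+1/(ck)\big).\tag{12}$$
By Lemma 6, $g$ is lower semicontinuous. Fix $x_0$ in the interior of $K$, and put $l=\liminf_{x\downarrow x_0}g(x)\ge g(x_0)$.

**Step 1: the right limit exists.** Take $l<l'<\varphi$, and $\delta$ with $e^{-\delta}\varphi>l'$. Choose $x_n\downarrow x_0$ with $g(x_n)\le l'$. Start from $(\varphi,x)$ with $x\in(x_0,x_n)$.

Up to time $\eta$ we have $\Phi>l'$, so a visit of $X$ to $x_0$ or $x_n$ triggers stopping. Hence, on $\{\eta<\tau^\varphi\}$,
$$u(\Phi_\eta,X_\eta)\le\sup_{[x_0,x_n]}u(l',\cdot).$$
The right side tends to $u(l',x_0)=0$. By Lemma 7, $g\le\varphi$ on $(x_0,x_n)$ for large $n$. Since $\varphi>l$ was arbitrary, $g(x_0+)=l$.

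**Step 2: there is no jump.** Suppose $\varphi_0:=g(x_0)<l$, and pick $\varphi_0<\varphi_1<\varphi_2<\varphi_3<l$. By Step 1 and (8), we can choose $\delta$ so that $g>\varphi_3$ on $(x_0,x_0+2\delta]$ and
$$\Phi_t^{\varphi_0}\le\varphi_1,\qquad\Phi_t^{\varphi_2}\le\varphi_3\qquad(t\le\eta).$$

Start $X$ at $x_0+h$ for small $h>0$, and let $T$ be the hitting time of $x_0$. Then $\tau^{\varphi_2}\ge T\wedge\eta$. Optional stopping and Lemma 5 give
$$h=E_{x_0+h}[X_{T\wedge\eta}-x_0]\le2\delta\,P_{x_0+h}(\eta\le T)\le C\,E_{x_0+h}[T\wedge\eta].$$
By (11), $u(\varphi_1,x_0+h)\ge ch$, with $c$ independent of $h$.

Now start from $(\varphi_0,x_0)$ and use (10) with $\zeta=T_h\wedge\eta$. By (9),
$$0=u(\varphi_0,x_0)\ge-Ch^2+e^{-\lambda}\big(\tfrac12-Ch^2\big)\,ch.$$
The right side is positive for small $h$, a contradiction.

Left limits are treated in the same way. So $g$ is continuous.

## 5. Proof of Theorem 2(d)

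Assume (H2). Then $\Psi'$ is locally Lipschitz. As in [7], the process $Y=\log\Phi-\Psi(X)$ has no martingale part:
$$dY_t=\big(\lambda/\Phi_t+\beta-q(X_t)\big)dt,\qquad q=\tfrac12(\rho^2+\sigma^2\Psi'').\tag{13}$$
The function $q$ is locally bounded.

**Step 1: $u$ is locally Lipschitz on $(0,\infty)\times I$.** Put $w_y(x)=u(e^{y+\Psi(x)},x)$, with $y$ in a compact set. Start from $(e^{y+\Psi(x)},x)$ with $x\in K$. For $t\le\eta$, (8) and (13) give $|f_t|\le C$ and $|Y_t-y|\le Ct$. By (7), $U_t\ge w_y(X_t)-Ct$.

Apply (10) at $T_h\wedge\eta$ and use (9):
$$w_y(x)\ge\tfrac12\big(w_y(x+h)+w_y(x-h)\big)-Ch^2\qquad(x\in K,\ h<\delta).$$
So the continuous function $w_y(x)-Cx^2$ is concave on $K$. It is bounded uniformly in $y$. Hence it is Lipschitz on compact subsets of the interior of $K$, uniformly in $y$. Together with (7), this proves the claim.

**Step 2: comparing two starting points.** As in [4], we weigh the effect of moving $x$ against that of moving $\varphi$. Lemma 5 makes the comparison local.

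Let $x,x'\in K$ and $h=|x-x'|>0$. Put $\varphi=g(x)$ and $\varphi'=\varphi+Mh$, with $M$ to be chosen. Let $(\Phi,X)$ and $(\Phi',X')$ be the strong solutions from $(\varphi,x)$ and $(\varphi',x')$, driven by the same $B$. Each generates the filtration of $B$, so they have the same stopping times.

Let $\bar\eta$ be the time in Lemma 5 for
$$\xi=\Big(X-x,\ X'-x',\ \log Z,\ \log Z',\ \frac{X'-X-(x'-x)}h,\ \frac{\log Z'-\log Z}h\Big).$$
Before $\bar\eta$ we have $|X'-X|\le2h$. By (H2), the coefficients of $\xi$ are then bounded independently of $h$. The constants below do not depend on $x$, $x'$ or $M$.

For $t\le\bar\eta$ we have $|Z'_t-Z_t|+|1/Z'_t-1/Z_t|\le Ch$. The definition of $\Phi$ and (12) therefore give
$$\Phi'_t-\Phi_t\ge(M/e-C_1)\,h.$$
Take $M>eC_1$. By monotonicity of $u$ in $\varphi$ and Step 1,
$$u(\Phi'_t,X'_t)-u(\Phi_t,X_t)\le u(\Phi_t,X'_t)-u(\Phi_t,X_t)\le C_2h\qquad(t\le\bar\eta).$$

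Let $\tau=\inf\{t:\Phi'_t\ge g(X'_t)\}$. At $\tau\wedge\bar\eta$, use the equality in (10) for the primed process and the inequality for the unprimed one. On $\{\tau\le\bar\eta\}$ the primed terminal value is zero. Since $u(\varphi,x)=0$, Lemma 5 gives
$$\begin{aligned}0\le u(\varphi',x')&\le-e^{-\lambda}(M/e-C_1)\,h\,E[\tau\wedge\bar\eta]+C_2h\,P(\bar\eta<\tau)\\&\le h\big(C_3-e^{-\lambda}(M/e-C_1)\big)E[\tau\wedge\bar\eta].\end{aligned}$$
Choose $M$ so that the last bracket is negative. Then $\tau=0$, that is, $g(x')\le g(x)+M|x-x'|$. Exchanging $x$ and $x'$ finishes the proof. ∎

## 6. Proof of Theorem 2(a), (b) and (e)

### The representation $u=W_g$

We use neither smooth fit nor transition densities. Fix $x$. Since $\Phi_t^\varphi$ is strictly increasing in $\varphi$, the sets
$$\Gamma_\varphi=\{(t,\omega):\Phi_t^\varphi=g(X_t)\}$$
are pairwise disjoint. So $\Gamma_\varphi$ is $dt\otimes P_x$-null for all but countably many $\varphi$. First take $\varphi>0$ with $\Gamma_\varphi$ null.

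Write the Doob–Meyer decomposition as $S=S_0+N-\Lambda$, where $N$ is a continuous martingale and $\Lambda$ is continuous and nondecreasing. Then $dU=dN-d\Lambda-f\,dt$. We identify $d\Lambda$ on three sets of times.

- On the open set $\{\Phi<g(X)\}$, we have $d\Lambda=0$. This follows from the equality in (10) and the Markov property at rational times.
- On the open set $\{\Phi>g(X)\}$, the process $U$ vanishes. So $\langle N\rangle$ and $N$ are locally constant there, and $d\Lambda=-f\,dt$.
- For the set $\{\Phi=g(X)\}$ we use a local time argument as in [9]. Tanaka's formula for $U=U^+$ shows that $\int1_{\{U=0\}}dU$ is nondecreasing. Its martingale part therefore vanishes, and $1_{\{U=0\}}d\Lambda\le|f|\,dt$. Hence $\Lambda$ does not charge the Lebesgue-null set $\{\Phi=g(X)\}$.

Consequently, for every $T<\infty$,
$$u(\varphi,x)=E_x\Big[\int_0^Tf_t^\varphi1_{\{\Phi_t^\varphi<g(X_t)\}}dt+e^{-\lambda T}u(\Phi_T^\varphi,X_T)\Big].\tag{14}$$

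For arbitrary $\varphi\ge0$, take $\varphi_n\downarrow\varphi$ for which (14) holds. The indicators converge pointwise, because the inequality in them is strict and $\Phi^{\varphi_n}\downarrow\Phi^\varphi$. Dominated convergence gives (14) at $\varphi$. Letting $T\to\infty$, separately for $f^+$ and $f^-$, gives $u=W_g$.

For any continuous $b\ge\kappa$ and any stopping time $\tau$, the strong Markov property gives
$$W_b(\varphi,x)=E_x\Big[\int_0^\tau f_t1_{\{\Phi_t<b(X_t)\}}dt+e^{-\lambda\tau}W_b(\Phi_\tau,X_\tau)1_{\{\tau<\infty\}}\Big].\tag{15}$$
No growth condition on $b$ is needed, since $\int_0^\infty f^+dt\le1/k$.

Taking $b=g$ and $\tau=\tau^0$ shows that $\tau^\varphi$ is optimal for $\varphi=0$ as well. This proves (a). It also follows from $W_g=u$ that $g$ satisfies (E) and (S).

### Uniqueness

We adapt the method of Peskir [14]. Let a continuous $b\ge\kappa$ solve (E). Use (15) with the hitting time $\tau$ of the graph of $b$. If $\varphi\ge b(x)$, we get $W_b(\varphi,x)=0$. If $\varphi<b(x)$, we get $W_b(\varphi,x)=E_x\int_0^\tau f\,dt$. In both cases $W_b\le u$.

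**Claim 1.** *If $b\le g$ everywhere, then $b=g$.*

Otherwise take $b(x)<\varphi<g(x)$. At time $\tau^\varphi$ we have $\Phi\ge g(X)\ge b(X)$, so $W_b$ vanishes there. Also $f\le0$ when $\Phi\ge b(X)$. Then (15) gives the contradiction
$$0=W_b(\varphi,x)=E_x\int_0^{\tau^\varphi}f_t1_{\{\Phi_t<b(X_t)\}}dt\ge E_x\int_0^{\tau^\varphi}f_t\,dt=u(\varphi,x)>0.$$

**Claim 2.** *Let $\varphi>g(x)$ and $\zeta=\inf\{t:\Phi_t\le g(X_t)\}$. If, with positive probability, $\Phi_t<b(X_t)$ for some $t<\zeta$, then $W_b(\varphi,x)<0$.*

At time $\zeta$ we have $W_b\le u=0$, and before $\zeta$ we have $f<0$. The claim follows from (15) and continuity of paths.

*Proof of (b).* If $g(x)<\varphi<b(x)$, then Claim 2 applies with $t=0$ and contradicts (S). Hence $b\le g$, and $b=g$ by Claim 1. ∎

*Proof of (e).* The set $\{b>g\}$ is nonempty by Claim 1. Put $\gamma_b=\log b-\Psi$ and $\gamma=\log g-\Psi$. Each point of $\{b>g\}$ lies in an open interval $J$, with compact closure in $I$, such that
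$$\varepsilon:=\inf_J\gamma_b-\sup_J\gamma>0.$$
Suppose $x,x'\in J$ and $\gamma_b(x)<\gamma_b(x')$. Start from $(b(x),x)$, so that $Y_0=\gamma_b(x)$. Before $\zeta$ and the exit of $X$ from $J$, we have $\Phi\ge\kappa$, so (13) gives $|Y_t-Y_0|\le Ct$. Choose $t_0>0$ with $Ct_0<\min\{\varepsilon,\gamma_b(x')-\gamma_b(x)\}$.

With positive probability, $X$ reaches $x'$ before time $t_0$ without leaving $J$. This holds because $X$ is a time-changed Brownian motion whose clock rate is bounded below on $J$. On this event, $Y>\gamma(X)$ up to the hitting time, so that time precedes $\zeta$. At the hitting time, $Y<\gamma_b(x')$, that is, $\Phi<b(X)$.

Claim 2 now contradicts (E). So $\gamma_b$ is locally constant on $\{b>g\}$. ∎

## 7. Proof of Theorem 3

**(a)** Fix $a>0$ with $a^2/2>k+\beta$. For $n\ge1$ let
$$\rho_n(x)=a+\frac n{1+e^{-nx}},\qquad\Psi_n(x)=ax+\log(1+e^{nx}).$$
Let $u_n$ and $g_n$ be the corresponding value and boundary, and put $\gamma_n=\log g_n-\Psi_n$.

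On $[-3,-1]$ we have $\rho_n\le a+1$. By (12) with $K=\{-2\}$ and $\delta=1$, the sequence $g_n(-2)$ is bounded. Also $\Psi_n(0)-\Psi_n(-2)\le2a+\log2$.

We claim that $g_n(0)\to\infty$. Fix $\varphi>0$. Under $P_0$,
$$\int_0^{1/n}\rho_n^2(B_t)\,dt\ge\frac{n^2}4\,\mathrm{Leb}\{t\le1/n:B_t>0\}.$$
By Brownian scaling, the right side tends to infinity in probability. Writing $\int\rho_n(B)\,dB$ as a time-changed Brownian motion, we conclude that $L_{1/n}\to0$ in probability. By (6), $E_0\Phi^0_{1/n}\to0$. Hence $\Phi^\varphi_{1/n}=\varphi Z_{1/n}+\Phi^0_{1/n}\to0$ in probability.

Using a small deterministic stopping time and (6), we find $c_0>0$, independent of $n$ and $x$, with $u_n(\kappa/2,x)\ge c_0$. So (10) gives
$$u_n(\varphi,0)\ge-O(1/n)+e^{-\lambda/n}c_0\,P_0(\Phi_{1/n}^\varphi\le\kappa/2)\longrightarrow c_0.$$
Thus $g_n(0)>\varphi$ for large $n$, which proves the claim.

We can therefore fix $n$ with $\gamma_n(0)>\gamma_n(-2)$, and we drop the index $n$. The function $\gamma$ is continuous, and $\gamma(x)\ge\log\kappa-\Psi(x)\to\infty$ as $x\to-\infty$. So $\gamma$ attains its minimum over $(-\infty,0]$ at some $x_*<0$.

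*Shape of the stopping set.* Take $y\in(\gamma(x_*),\gamma(0))$, and consider the curve $\varphi=e^{y+\Psi(x)}$. Its point over $x_*$ is a stopping point. Its point over $0$ has larger $\varphi$ and is a continuation point. So the stopping set is not of the form $\{\varphi\ge h(y)\}$.

*Failure of smooth fit.* Put $\kappa'=\lambda/(a^2/2-\beta)$, so that $\kappa'<\kappa$. Since $q\ge a^2/2$, (13) shows that $Y$ decreases while $\Phi>\kappa'$. Choose $\delta<|x_*|$ and $\varphi_1<g(x_*)$ with $e^{-\delta}\varphi_1>\kappa'$.

Start from $(\varphi',x_*)$ with $\varphi_1\le\varphi'<g(x_*)$. By (8), for $t\le\eta$,
$$Y_t\le Y_0<\gamma(x_*)\le\gamma(X_t).$$
Thus $\tau^{\varphi'}\ge\eta$, and $\eta$ does not depend on $\varphi'$. Letting $\varphi'\uparrow g(x_*)$ in (11) gives
$$u(\varphi,x_*)\ge\big(g(x_*)-\varphi\big)\,E_{x_*}\int_0^\eta e^{-\lambda t}Z_t\,dt\qquad\text{for }\varphi<g(x_*).$$
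So the left derivative of $u(\cdot,x_*)$ at $g(x_*)$ is strictly negative, while the right derivative is zero. By (5), $V(\cdot,x_*)$ is not differentiable at the boundary.

**(b)** For constant $\rho$, the function $u$ does not depend on $x$, so $g$ is constant. Put $b(x)=\max\{g,e^{\rho x}\}$. Since $\rho^2/2\le\beta$, (13) shows that $\log\Phi-\rho X$ increases. Starting from $(b(x),x)$, we therefore have $\Phi_t\ge e^{\rho X_t}$ for all $t$. The conditions $\Phi_t<b(X_t)$ and $\Phi_t<g$ are then equivalent, so
$$W_b(b(x),x)=W_g(b(x),x)=u(b(x),x)=0.$$
Thus $b\neq g$ solves (E). ∎
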